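# Long-time asymptotics and drainage estimates for the thin-film equation on a horizontal cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous film coating a horizontal cylinder drains into a single hanging drop. For the corresponding fourth-order degenerate parabolic equation, Burchard, Chugunova and Stephens proved convergence to this drop, with no upper bound on the rate, and conjectured that the distance to it behaves like $t^{-1/3}$. We determine the drainage law for initial data of arbitrary size and disprove the conjecture.

The excess energy is asymptotic to $\gamma t^{-1/2}$ with an explicit constant $\gamma$, and the film outside the drop converges, after rescaling, to an explicit profile. The uniform distance to the drop is $o(t^{-1/3})$. In quadratic mean over dyadic time intervals, the $L_2$-distance has exact order $t^{-1/2}$ and the $H^1$-distance is $O(t^{-3/8+\varepsilon})$. The main tool is an estimate of the energy by a power of the dissipation which remains valid although the mobility of the limit vanishes on an arc.

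## 1. Introduction

The subject of this paper is the behaviour for large times of non-negative solutions to

$$
\begin{cases}
h_t+\bigl(h^3(h_{xxx}+h_x-\sin x)\bigr)_x=0, & t>0,\ x\in S^1=\mathbb R/2\pi\mathbb Z,\\
h(0,\cdot)=h_0 .
\end{cases}\tag{1.1}
$$

This is Pukhnachev's lubrication model [12] for a Newtonian film of height $h$ on a horizontal cylinder at rest. The angle $x$ is measured from the bottom. The terms $h_{xxx}+h_x$ describe surface tension, the term $\sin x$ describes gravity, and the cubic mobility comes from the no-slip condition. The equation degenerates at $h=0$. This cannot be avoided by taking small perturbations, since the steady state leaves the top of the cylinder dry.

**Notation.** Integrals and norms without a specified domain are taken over $S^1$. Constants $c,C>0$ may change from line to line. We write $A\lessapprox B$ if $A\le C_\varepsilon T^\varepsilon B$ for every $\varepsilon>0$, where $T\ge1$ is the time under consideration. We also set $\langle A\rangle_T=\frac1T\int_T^{2T}A\,dt$.

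### 1.1. Known results without gravity

Without the term $\sin x$, equation (1.1) and its power-law versions describe two-fluid Taylor–Couette flows. The following is known near a positive constant.

- In the Newtonian case, solutions approach a positive steady state exponentially fast [11].
- In the shear-thinning case, Lienstromberg and Velázquez [9] prove convergence at an algebraic rate. They bound the energy by a power of the dissipation. They then control the Fourier modes $\pm1$, which the energy does not see, by localised energy estimates and an iteration of exponents on dyadic time intervals.

In both cases the mobility stays bounded away from zero.

### 1.2. Known results with gravity

Non-negative solutions to (1.1) are constructed in [4], following Bernis and Friedman [2]. Burchard, Chugunova and Stephens [3] prove the following.

- For each mass there is a unique steady state $h_*$ with zero contact angles. It is a hanging drop and it minimises the energy.
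- Solutions satisfying energy and entropy inequalities converge to $h_*$.
- Their $H^1$-distance to $h_*$ decays no faster than $t^{-2/3}$.

On the basis of simulations, they conjecture that the distance behaves like $t^{-1/3}$ [3, Section 1]. To our knowledge, no upper bound on the rate has been proved.

Formal asymptotics for (1.1) are given by McKinlay, Wray and Wilson [10]. They find a film of height $t^{-1/2}$, joined to the drop by capillary ripples of the kind described by Wilson and Jones [13].

### 1.3. The drainage law – main results of the paper

The following holds for every mass and without smallness or symmetry assumptions (Theorem 2.4).

- The excess energy is asymptotic to $\gamma t^{-1/2}$. On the dry arc of $h_*$, the function $t^{1/2}h$ converges in $L_1$ to an explicit profile. Both limits depend only on the mass.
- The uniform distance to $h_*$ is $o(t^{-1/3})$.
- In quadratic mean over $[T,2T]$, the $H^1$-distance is $O(T^{-3/8+\varepsilon})$, and $t^{1/2}(h-h_*)$ converges in $L_2(S^1)$ to an explicit non-zero function.

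The conjectured law therefore fails in $H^1$, in $L_2$ and in $L_\infty$.

**Related results and methods.** The overall scheme is taken from [9]. There the estimate of the energy by the dissipation follows from Poincaré's inequality. Here it is the main difficulty, and we derive it from the sign structure of the capillary stress $hh_{xx}-\frac12h_x^2+\frac12h^2$. The resulting inequality is of the type introduced by Bernis [1]. It contains the logarithmic loss familiar for cubic mobility from the work of Giacomelli and Otto [8]. To identify the profile, we combine the localised energy with the entropy of [2], in the manner of the relative entropy method of Dafermos [5] and DiPerna [6].

### 1.4. Outline of the paper

Section 2 states the main theorem, and Section 3 collects the energy and entropy balances. Section 4 contains the estimate of the energy by the dissipation, from which Section 5 derives first decay rates. Section 6 treats the draining film and Section 7 the interior of the drop. The proof is completed in Section 8.

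## 2. Admissible solutions and asymptotic behaviour – The main results

**Definitions and basic facts.** We write

$$
s=-\sin x,\qquad \mu=h_{xx}+h+\cos x,\qquad P=\mu_x=h_{xxx}+h_x+s,\qquad j=h^3P,
$$

with $j=0$ where $h=0$. The energy and the dissipation are

$$
E[h]=\int\Bigl(\tfrac12h_x^2-\tfrac12h^2-h\cos x\Bigr),\qquad D[h]=\int_{\{h>0\}}h^3P^2 .
$$

**Definition 2.1.** A continuous function $h\ge0$ on $[0,\infty)\times S^1$, smooth on $\{h>0,\ t>0\}$, is an *admissible solution* if the following conditions hold.

(a) For every $T>0$,
$$\sup_{t\le T}\Bigl(\|h\|_{H^1}+\int h^{-1}\Bigr)+\int_0^T\bigl(\|h\|_{H^2}^2+D[h]\bigr)dt<\infty .$$

(b) $h_t+j_x=0$ in the sense of distributions.

(c) For every smooth $\chi\ge0$ on $S^1$, in the sense of distributions on $(0,\infty)$,
$$
\frac{d}{dt}\,\frac12\int\chi h_x^2\le-\int\chi h^3P^2+\int j\,\bigl(\chi s+\chi h_x-2\chi'h_{xx}-\chi''h_x\bigr).\tag{2.1}
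$$

Global positive classical solutions are admissible, as testing with $(\chi h_x)_x$ gives equality in (2.1). By (b), the mass $M=\int h$ is conserved.

Let $0\le h\in H^2$ have a minimum at $x_0$, and put $A=1+\|h\|_{H^2}$. Then $h\le h(x_0)+A|x-x_0|^{3/2}$. Integrating $1/h$ near $x_0$ gives

$$
\min h\ge\Bigl(\int h^{-1}\Bigr)^{-3}\bigl(1+\|h\|_{H^2}\bigr)^{-2}.\tag{2.2}
$$

Hence an admissible solution is positive and smooth at almost every time.

**Lemma 2.2.** *Every positive $h_0\in H^1(S^1)$ is the initial value of an admissible solution.*

*Proof.* We use the construction of [2]. Replace $h^3$ by $h^4/(h+\nu)$ and mollify $h_0$. For positive solutions $h^\nu$ of this problem, the energy identity and Lemma 3.1 below bound the $H^1$-norm and the total dissipation. Moreover,

$$
\frac d{dt}\int\Bigl(\frac1{2h^\nu}+\frac{\nu}{6(h^\nu)^2}\Bigr)=\int h^\nu_xP^\nu\le-\|h^\nu_{xx}\|_{L_2}^2+C .
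$$

As in [2], these bounds show that $h^\nu$ is global, positive and smooth. A subsequence converges locally uniformly to some $h$ as $\nu\to0$, and with all derivatives locally in $\{h>0,\ t>0\}$. Lower semicontinuity gives (a).

The $L_2$-norm of the flux $j^\nu$ on $\{h<\eta\}$ is $O(\eta^{3/2})$ for small $\nu$. Thus $j^\nu\to j$ strongly in $L_{2,\rm loc}((0,\infty)\times S^1)$. In the same space $h_{xx}^\nu$ converges weakly and, by interpolation, $h^\nu_x$ converges strongly. This gives (b). With Fatou's lemma for the dissipation, it also gives (c). ∎

**The steady state.** We use the following facts from [3, Sections 2 and 3].

**Proposition 2.3.** *For each $M>0$, the energy has a unique minimiser $h_*$ among non-negative functions of mass $M$. It is even and of class $C^{1,1}$. Its positivity set is $I=(-\tau,\tau)$ with $0<\tau<\pi$, and for some constant $\lambda$*

$$
h_*''+h_*+\cos x=\lambda\ \text{ in } I,\qquad \kappa:=h_*''(\tau-)=\lambda-\cos\tau>0 .
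$$

*It is the only non-negative $H^2$-function of mass $M$ for which $\mu$ is locally constant on the positivity set.*

Let $Z=[\tau,2\pi-\tau]$ be the dry arc and let $\rho(x)=\operatorname{dist}(x,\{\pm\tau\})$. Then $c\rho^2\le h_*\le C\rho^2$ on $I$.

**The drainage profile.** On $(0,2\pi)$ define

$$
f(x)=\Bigl(\tfrac13|\sin x|^{-2/3}\Bigl|\int_\pi^x|\sin y|^{-1/3}dy\Bigr|\Bigr)^{1/2}.
$$

The substitution $y=\pi+\theta(x-\pi)$ shows that $f$ is smooth and positive, with $f(\pi)^2=1/2$. It satisfies

$$
(f^3s)'=\tfrac12f,\qquad\text{equivalently}\qquad 6ff's+2f^2s'=1 .\tag{2.3}
$$

Thus $U=t^{-1/2}f$ solves (1.1) without surface tension. Finally, set

$$
\gamma=\int_Z(\lambda-\cos x)f,\qquad \Pi(x)=\frac{\cos x-\cos\tau}{2(\sin\tau-\tau\cos\tau)},\qquad
\Phi=\begin{cases}f&\text{on }Z,\\ -\Pi\int_Zf&\text{on }I.\end{cases}
$$

Note that $\int_I\Pi=1$.

**Theorem 2.4.** *Let $h$ be an admissible solution of mass $M$. For every $\varepsilon>0$ there is a constant $C$, depending on $\varepsilon$ and $h$, such that the following holds for all $t,T\ge1$.*

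*(i) (Drainage law)*
$$
\bigl|E[h(t)]-E[h_*]-\gamma t^{-1/2}\bigr|+\|h(t)-t^{-1/2}f\|_{L_1(Z)}\le Ct^{-\frac12-\frac1{54}+\varepsilon}.
$$

*(ii) (Distance at every time)*
$$
\|h(t)-h_*\|_{L_\infty}\le Ct^{-\frac13-\frac1{81}+\varepsilon},\qquad \|h(t)-h_*\|_{H^1}\le Ct^{-\frac14-\frac1{108}+\varepsilon}.
$$

*(iii) (Mean $H^1$-distance)*
$$
\bigl\langle\|h-h_*\|_{H^1}^2\bigr\rangle_T\le CT^{-\frac34+\varepsilon}.
$$

*(iv) (Profile on the whole circle and height at the contact points)*
$$
\bigl\langle\|t^{1/2}(h-h_*)-\Phi\|_{L_2}^2\bigr\rangle_T\le CT^{-\frac1{108}+\varepsilon},\qquad \langle h(\cdot,\pm\tau)\rangle_T\le CT^{-\frac35+\varepsilon}.
$$

**Remark 2.5.** By (i), we have $\|h(t)-h_*\|_{L_1}\ge ct^{-1/2}$ for large $t$, which improves the lower bound of [3]. By (iii), for any $c>0$ the times in $[T,2T]$ at which the $H^1$-distance exceeds $ct^{-1/3}$ have measure $O(T^{11/12+\varepsilon})$.

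The exponent in (iii) agrees with the formal picture of [10, 13], in which the first ripple has width $t^{-3/20}$ and height $t^{-9/20}$. We do not prove a matching lower bound, nor that the rate in (iii) holds at every time. The exponents in (ii) and those of the remainders are not claimed to be optimal.

## 3. Energy and entropy – Convergence to the drop

From now on we write

$$
v=h-h_*,\qquad m=\int_Zh,\qquad \mathcal E=E[h]-E[h_*],\qquad g=(\lambda-\cos x)\mathbf 1_Z,\qquad Q=\tfrac12\int(v_x^2-v^2).
$$

Observe that $g\ge\kappa$ on $Z$. The expansion and the convergence result of this section are due to [3]. We include proofs in the form needed here.

**Lemma 3.1.** *For every non-negative $h\in H^1$ of mass $M$,*

$$
\mathcal E=\int gh+Q,\qquad Q\ge0,\qquad \|v\|_{H^1}^2\le C(Q+m^2)\le C\mathcal E .\tag{3.1}
$$

*Proof.* The identity follows from $h_*''+h_*+\cos x=\lambda-g$ and $\int v=0$. Split $v=v^1+v^\perp$, where $v^1$ contains the Fourier modes $\pm1$. Plancherel's theorem gives $\|v^\perp\|_{H^1}^2\le4Q$. Since $v=h\ge0$ on $Z$, equivalence of norms in finite dimensions yields

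$$\|v^1\|_{H^1}\le C\|v^1\|_{L_1(Z)}\le C(m+Q^{1/2}).$$

Finally, $m^2\le Mm\le C\mathcal E$. ∎

**Lemma 3.2.** *Let $h$ be admissible.*

*(i) There is a non-increasing, right-continuous function $\bar{\mathcal E}$ with $\mathcal E=\bar{\mathcal E}$ almost everywhere and $\mathcal E\le\bar{\mathcal E}$ everywhere on $(0,\infty)$. It satisfies $\int_{t_1}^{t_2}D\,dt\le\bar{\mathcal E}(t_1)-\bar{\mathcal E}(t_2)$.*

*(ii) For smooth $\phi\ge0$, the function $t\mapsto\int\phi/h$ is locally absolutely continuous, and*

$$
\frac d{dt}\int\frac\phi h=-\int(2\phi h_{xx}+\phi'h_x-\phi''h)h_{xx}+\int(2\phi h_x-\phi'h)h_x-\int(3\phi's+2\phi s')h .\tag{3.2}
$$

*Proof.* Locally in time, $h\in L_2(H^1)$ and $h_t\in L_2(H^{-1})$. The chain rule therefore applies to integrals of smooth functions of $(x,h)$.

(i) We have $\frac d{dt}\int(\frac12h^2+h\cos x)=\int j(h_x+s)$. Together with (2.1) for $\chi=1$, this gives $\mathcal E'\le-D$ in distributions. The bound $\mathcal E\le\bar{\mathcal E}$ follows from weak lower semicontinuity.

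(ii) With $\theta=h/(h+\nu)$,

$$
\frac d{dt}\int\frac{\phi}{h+\nu}=\int(2\phi\theta^3h_x-\phi'\theta^2h)P .
$$

At almost every time $h$ is positive, and we integrate the term containing $h_{xxx}$ by parts. We have $|\theta_x|\le|h_x|/h$. Also, $\int h_x^4/h^2=3\int h_x^2h_{xx}/h$ implies $\int h_x^4/h^2\le9\int h_{xx}^2$. The right-hand side is thus bounded by $C(1+\|h\|_{H^2}^2)$, uniformly in $\nu$. Letting $\nu\to0$ gives (3.2). ∎

**Corollary 3.3.** *Every admissible solution is bounded in $H^1$, satisfies*

$$
\int h(T)^{-1}+\int_0^T\|h\|_{H^2}^2\,dt\le C(1+T),\tag{3.3}
$$

*and converges to $h_*$ in $H^1$.*

*Proof.* The $H^1$-bound follows from the two lemmas, and (3.3) follows from (3.2) with $\phi=1$. We can therefore choose $t_k\to\infty$ along which $\mathcal E=\bar{\mathcal E}$, the norm $\|h\|_{H^2}$ is bounded, and $D\to0$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. For the limit, $\mu$ is locally constant on the positivity set, so the limit is $h_*$. Hence $\bar{\mathcal E}\to0$, and (3.1) applies. ∎

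## 4. An estimate of the energy in terms of the dissipation

In this section $h$ is a smooth positive function of mass $M$, and constants depend only on $M$. We define

$$
\Lambda=1+\log\frac{\max h+\max|h_x|}{\min h}
$$

and

$$
X=\mathcal E^3+\int_Z\bigl(h^3s^2+|s|^{1/2}|h_x|^{9/2}\bigr)+\|v_x\|_{L_2(I)}^{10/3}+\|v+m\Pi\|_{L_\infty(I)}^{5/2}.
$$

**Theorem 4.1.** *There are $\varepsilon_0,C>0$ such that $\|v\|_{H^1}\le\varepsilon_0$ implies $X\le C\Lambda^9D$.*

We first study the capillary stress. We then locate a thin neck near each contact point, and estimate the film and the drop separately.

### 4.1. The capillary stress

With $w=\sqrt h$, set

$$
R=hh_{xx}-\tfrac12h_x^2+\tfrac12h^2=2w^3\bigl(w_{xx}+\tfrac14w\bigr).\qquad\text{Then}\qquad R_x=h(P-s).\tag{4.1}
$$

**Lemma 4.2.** *Let $K$ be a closed interval of length at most $2\pi$ on which $R$ does not change sign, and let $D_K=\int_Kh^3P^2$. Then*

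$$
\int_K\frac{|R|^{1/2}}h\le C\Lambda .\tag{4.2}
$$

*Moreover, for $x_0,x_1\in K$,*

$$
|R(x_1)|^{3/2}\le|R(x_0)|^{3/2}+C(\Lambda D_K)^{1/2}\sup_K|R|^{1/4}+C\Lambda\sup_{K'}h^2|s| .\tag{4.3}
$$

*Here $K'$ is the set of points between $x_0$ and $x_1$ at which $(x_1-x_0)Rs<0$. The last term is absent if $K'$ is empty.*

*Proof.* For (4.2) we may assume $|K|\le\pi$. Let $k(x)=\cos\frac{x-\bar x}2$, where $\bar x$ is the midpoint of $K$. The derivative $(w_xk-wk')_x=k(w_{xx}+w/4)$ has one sign, so $(w/k)_x$ changes sign at most once. The total variation of $\log w$ on $K$ is therefore at most $C\Lambda$.

Put $\xi=w_x/w$ and $n=(\xi^2+1/4)^{1/2}$. We have just shown that $\int_Kn\le C\Lambda$. Since $R/(2h^2)=\xi_x+n^2$ has one sign and $|2\xi|\le e^\Lambda$,

$$
\int_K\frac{|R|}{2h^2n}=\Bigl|\bigl[\operatorname{arsinh}2\xi\bigr]_{\partial K}+\int_Kn\Bigr|\le C\Lambda .
$$

The Cauchy–Schwarz inequality gives (4.2).

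For (4.3), integrate $(|R|^{3/2})_x=\frac32|R|^{1/2}\operatorname{sgn}(R)\,h(P-s)$ from $x_0$ to $x_1$. By (4.2), we have $\int_K|R|^{1/4}h|P|\le C(\Lambda D_K)^{1/2}$. The term containing $s$ contributes positively only on $K'$. There we write $|R|^{1/2}h|s|=h^2|s|\cdot|R|^{1/2}/h$ and use (4.2) again. ∎

### 4.2. The necks and the film

In this subsection we assume

$$
\|v\|_{H^1}\le\varepsilon_0,\qquad \Lambda^7D\le\varepsilon_0 .\tag{4.4}
$$

We first fix a small $\eta>0$, depending on $M$, and then take $\varepsilon_0$ small depending on $\eta$. In particular, $h\le C\eta^2$ on $[\tau-\eta,2\pi-\tau+\eta]$. Constants multiplying powers of $\eta$ do not depend on $\eta$.

**Lemma 4.3.** *We have $R(0)<0$. Moreover, there are points $x_\pm$ with $\tau-\eta<\pm x_\pm\le\tau+C\eta$ such that*

$$
h(x_\pm)\le CD^{2/5},\qquad \pm h_x(x_\pm)\le0,\tag{4.5}
$$

*and, for $x$ between $0$ and $x_\pm$,*

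$$
|h_{xx}(x)|\le C,\qquad |\mu(x)-\mu(0)|\le C\min\bigl\{1,\,D^{1/2}|x-x_\pm|^{-5/2}\bigr\}.\tag{4.6}
$$

*Proof.* Let $a=\tau-\eta$. On $[-a,a]$ the function $h$ is bounded below, so $\mu$ oscillates there by at most $CD^{1/2}$. Testing $v_{xx}+v=\mu-\lambda$ with a fixed bump function shows that $\mu-\lambda$ is small. Hence $v$ is as small as we wish in $C^2([-a,a])$. By (4.1), the stress of $h_*$ at $0$ equals $-\int_0^\tau h_*\sin x<0$. We obtain

$$R(0)<0,\qquad h_x(a)<0,\qquad |\mu(a)-\lambda|\le\kappa/8 .$$

Let $[a,b]\subset[a,\pi]$ be the largest interval on which $|\mu-\lambda|\le\kappa/4$. On it, $\kappa/2\le h_{xx}=\mu-\cos x-h\le C$. Let $x_+$ minimise $h$ over $[a,b]$. Then $x_+>a$, $h_x(x_+)\le0$, and

$$
h\ge h(x_+)+\tfrac\kappa4(x-x_+)^2\quad\text{on }[a,b].
$$

Since $h\le C\eta^2$, we get $b-a\le C\eta$. Thus $b<\pi$ and $|\mu(b)-\lambda|=\kappa/4$. It follows that

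$$
(\kappa/8)^2\le\Bigl(\int_a^b|P|\Bigr)^2\le D\int_a^bh^{-3}\le CD\,h(x_+)^{-5/2},
$$

which proves (4.5). On $[0,x_+]$ we have $h\ge c(x_+-x)^2$, and the same use of the Cauchy–Schwarz inequality gives (4.6). The point $x_-$ is found by reflection. ∎

The film is the interval $F=[x_+,2\pi+x_-]$. On $F$ we have $h\le C\eta^2$ and $|x-\pi|\le C|s|$.

**Lemma 4.4.** *Under assumption (4.4),*

$$
\sup_F|h_x|^5+\int_F\Bigl(\frac{h_x^6}h+h^3s^2\Bigr)\le C\Lambda^5D .
$$

*Proof.* Put $\delta=\Lambda^2D\le1$.

(i) *The stress away from the top.* The function $R$ is negative at $0$ and positive at a minimum of $h$, so it has zeros. Let $\Omega_0$ be the component of $\{R<0\}$ containing $0$. Let $\Omega_\pi\subset(0,2\pi)$ be the component of $\{R>0\}$ containing $\pi$, which may be empty.

Let $K$ be the closure of any other component of $\{R\ne0\}$, and let $x_1\in K$. We choose an endpoint $x_0$ of $K$ as follows.

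- If $R\le0$ on $K$, regard $K$ as a subset of $[0,2\pi]$. Take the right endpoint if $x_1\ge\pi$, and the left one otherwise.
- If $R\ge0$ on $K$, regard $K$ as a subset of $[-\pi,\pi]$. Take the right endpoint if $x_1\ge0$, and the left one otherwise.

In each case $R(x_0)=0$ and $K'$ is empty. Lemma 4.2 gives

$$\sup_K|R|^{5/2}\le C\Lambda D_K,\qquad \int_K|R|^3/h\le C\Lambda^2D_K .$$

Next write $\Omega_0=(y_-,y_+)$ with $y_-<0<y_+$, and suppose $y_+>x_+$. By (4.1), $w$ is concave on $[x_+,y_+]$. By (4.5), we therefore have $h\le CD^{2/5}$ there. On this interval, (4.3) with $x_0=y_+$ and Young's inequality give

$$|R|^{3/2}\le C(\Lambda D)^{3/5}+C\Lambda D^{4/5}\le C(\Lambda D)^{3/5}.$$

The same argument applies if $y_-<x_-$. Using (4.2) on these intervals and summing over the other components, we find

$$
\sup_{F\setminus\Omega_\pi}|R|\le C(\Lambda D)^{2/5},\qquad \int_{F\setminus\Omega_\pi}\frac{|R|^3}h\le C\delta .\tag{4.7}
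$$

In particular, $R\ge-C(\Lambda D)^{2/5}$ on all of $F$. The definition of $R$ and Lemma 4.3 now yield

$$
h+h_x^2+|R|\le C(\Lambda D)^{2/5}\quad\text{on }\partial F .\tag{4.8}
$$

(ii) *Weighted interpolation.* For $[a,b]\subset F$, set

$$
A_1=\int_a^b\frac{h_x^6}h,\quad A_2=\int_a^bh^3s^2,\quad A_3=\int_a^bh^{7/2},\quad A=A_1+A_2+A_3,\quad \mathcal R=\int_a^b\frac{|R|^3}h .
$$

Let $\hat x$ be the point of $[a,b]$ closest to $\pi$. By (4.1) and integration by parts,

$$
\begin{aligned}
\tfrac12A_1&=\tfrac15\bigl[h_x^5\bigr]_a^b-\int_a^b\frac{h_x^4R}h+\tfrac12\int_a^bhh_x^4,\\
A_2&=-\bigl[h^2sR\bigr]_a^b+\int_a^bh^3sP+\int_a^bR\,(2hh_xs+h^2s'),\\
A_3&=\bigl[(x-\hat x)h^{7/2}\bigr]_a^b-\tfrac72\int_a^b(x-\hat x)h^{5/2}h_x .
\end{aligned}\tag{4.9}
$$

Let $\Gamma\ge0$ be an upper bound for the three boundary terms, taken with their signs. Hölder's inequality gives, with $C$ independent of $\eta$,

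$$
\begin{aligned}
\tfrac12A_1&\le\Gamma+\mathcal R^{1/3}A_1^{2/3}+C\eta A_1^{2/3}A_3^{1/3},\\
A_2&\le\Gamma+D^{1/2}A_2^{1/2}+\mathcal R^{1/3}\bigl(2A_1^{1/6}A_2^{1/2}+A_3^{2/3}\bigr),\\
A_3&\le\Gamma+CA_1^{1/6}A_2^{1/2}A_3^{1/3}.
\end{aligned}
$$

The last line implies $A_3\le C(\Gamma+A_1+A_2)$. For small $\eta$, Young's inequality then yields

$$
A\le C(\Gamma+D+\mathcal R).\tag{4.10}
$$

By (4.8), an endpoint belonging to $\partial F$ contributes at most $C\delta$ to $\Gamma$.

(iii) *The stress at the top.* Suppose that $\Omega_\pi$ is not empty, and let $[a_0,b_0]$ be the closure of $\Omega_\pi\cap F$. The function $k(x)=\cos\frac{x-\pi}2$ is bounded below on $F$, and $w_xk-wk'$ increases on $[a_0,b_0]$. So $w/k$ attains its maximum over this interval at an endpoint. After a reflection we may assume that this endpoint is $b_0$. Then

$$
h\le Ch(b_0)\ \text{ on }[a_0,b_0],\qquad h_x(b_0)\ge-Ch(b_0).
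$$

We claim that

$$
(b_0-\pi)\,h(b_0)^2\le C\delta^{3/5}.\tag{4.11}
$$

If $b_0\in\partial F$, this follows from (4.8). Otherwise $R(b_0)=0$, and we apply (ii) on $[a,b]=[b_0,2\pi+x_-]$. Here $\hat x=b_0$, we may take $\Gamma=C\delta+Ch(b_0)^5$, and $\mathcal R\le C\delta$ by (4.7). Furthermore,

$$
h(b_0)^{15/4}\le C\delta+C\int_a^bh^{11/4}|h_x|\le C\delta+CA_1^{1/6}A_3^{5/6}.
$$

Since $h(b_0)$ is small, the term $h(b_0)^5$ can be absorbed in (4.10), and we get $A\le C\delta$. Consequently,

$$
(b_0-\pi)^{5/3}h(b_0)^{10/3}\le C\delta+C\int_a^b|s|^{5/3}h^{7/3}|h_x|\le C\delta+CA_1^{1/6}A_2^{5/6}\le C\delta .
$$

This proves (4.11).

Now apply (4.3) on $[a_0,b_0]$ with $x_0=b_0$. Then $K'\subset[\pi,b_0]$, and $R(b_0)$ either vanishes or satisfies (4.8). By (4.11), we obtain $R^{3/2}\le C\Lambda\delta^{3/5}$ on $[a_0,b_0]$. Hence (4.2) gives

$$
\int_{a_0}^{b_0}R^3/h\le C\Lambda^{8/3}\delta\le C\Lambda^5D .
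$$

(iv) *Conclusion.* We have shown that $\int_F|R|^3/h\le C\Lambda^5D$. The integral bound is now (4.10) on $F$. The bound on $h_x$ follows from the first line of (4.9) on $[x_+,x]$. ∎

### 4.3. The drop

*Proof of Theorem 4.1.* (i) Suppose first that $\Lambda^7D>\varepsilon_0$. We use Bernis' argument [1] with $G(h)=h\log(\max h/h)$, which satisfies $0\le G\le\Lambda h$ and $G''=-1/h$. Integration by parts gives

$$
\tfrac15\int\frac{h_x^6}h+3\int Gh_x^2h_{xx}^2=-\int Gh_x^3h_{xxx}\le\Lambda\Bigl(\int\frac{h_x^6}h\Bigr)^{1/2}\Bigl(\int h^3h_{xxx}^2\Bigr)^{1/2}.
$$

Since $h$ is bounded in $H^1$, we conclude that

$$X\le C+C\int h_x^6/h\le C\Lambda^2(1+D)\le C\Lambda^9D .$$

(ii) From now on assume (4.4), and put $\ell=(\Lambda^7D)^{1/5}$. By (4.5), we have $\log(1/D)\le C\Lambda$. Lemma 4.4 and Hölder's inequality give

$$
m_F:=\int_Fh\le CD+\Bigl(\int_Fh^3s^2\Bigr)^{1/3}\Bigl(\int_{F\cap\{|x-\pi|>D\}}|s|^{-1}\Bigr)^{2/3}\le C\ell^{5/3}.
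$$

(iii) On $[x_-,x_+]$ define

$$
z(x)=\int_0^x\sin(x-y)\,\bigl(\mu(y)-\mu(0)\bigr)\,dy .\tag{4.12}
$$

By (4.6), we have $|z'|\le C\ell^{5/2}(\ell+|x-x_\pm|)^{-3/2}$ between $0$ and $x_\pm$. Hence

$$|z|\le C\ell^2,\qquad |z'|\le C\ell,\qquad \int_{x_-}^{x_+}|z'|^2\le C\ell^3 .$$

Let $\bar h$ be the solution of $\bar h''+\bar h+\cos x=\lambda$ on $\mathbb R$ which agrees with $h_*$ on $I$. Then

$$
h=\bar h+z+p\ \text{ on }[x_-,x_+],\qquad p\in\mathcal V:=\operatorname{span}\{1,\cos x,\sin x\}.
$$

Fix a norm $|\cdot|$ on $\mathcal V$. Since $p=v-z$ near $0$, the norm $|p|$ tends to zero with $\varepsilon_0$.

At $x_\pm$ we have $h\le C\ell^2$ and $|h_x|\le C\ell$ by (4.8). At $\pm\tau$ we have $\bar h=\bar h'=0$ and $\bar h''=\kappa$. Comparing first the slopes and then the heights at $x_\pm$, we find

$$
|x_\pm\mp\tau|\le C(\ell+|p|),\qquad |p(\pm\tau)|\le C(\ell+|p|)^2 .
$$

The mass constraint gives $|\int_Ip+m_F|\le C(\ell+|p|)^2$. The linear map

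$$
\mathcal V\ni p\mapsto\Bigl(p(\tau),\,p(-\tau),\,\int_Ip\Bigr)\tag{4.13}
$$

is invertible and sends $\Pi$ to $(0,0,1)$. Thus $|p+m_F\Pi|\le C(\ell+|p|)^2$. As $|p|$ is small, it follows that

$$
|p|\le C\ell^{5/3},\qquad |p+m_F\Pi|\le C\ell^2,\qquad |x_\pm\mp\tau|\le C\ell .
$$

(iv) Between $x_\pm$ and $\pm\tau$ we have $|h_x|\le C\ell$ and $h\le C\ell^2$. This follows from Lemma 4.4 if the interval lies in $F$, and from (4.6) and (4.8) otherwise. In particular, $|m-m_F|\le C\ell^3$. Together with (iii), this gives

$$
\|v_x\|_{L_2(I)}^2\le C\ell^3,\qquad \|v+m\Pi\|_{L_\infty(I)}\le C\ell^2 .
$$

Since $|s|^{1/2}|h_x|^{9/2}=(h_x^6/h)^{3/4}(h^3s^2)^{1/4}$, the integral in $X$ is at most $C\ell^5$. Because $|s|^{-2/5}$ is integrable, Hölder's inequality gives $\int_Zh_x^2\le C\ell^{20/9}$. Finally, $\mathcal E\le Cm+\frac12\|v_x\|_{L_2}^2\le C\ell^{5/3}$. Altogether, $X\le C\ell^5$. ∎

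## 5. Decay estimates on dyadic time intervals

From here on $h$ is an admissible solution, and constants may depend on it. As in [9], we improve a decay exponent by iteration.

**Proposition 5.1.** *We have $\bar{\mathcal E}(T)\lessapprox T^{-1/2}$ and $\langle X+D\rangle_T\lessapprox T^{-3/2}$.*

*Proof.* The $H^1$-bound and interpolation give $X\le C(1+\|h\|_{H^2})^{5/4}$. In particular, $X$ is locally integrable in time.

For large $T$, Theorem 4.1 applies at almost every $t\in[T,2T]$ by Corollary 3.3. If $\|h(t)\|_{H^2}\le T^4$, then $\Lambda\le C\log T$ by (2.2) and (3.3). Otherwise $X\le CT^{-3}\|h\|_{H^2}^2$. Using (3.3) and $\langle D\rangle_T\le\bar{\mathcal E}(T)/T$, we obtain

$$
\bar{\mathcal E}(2T)^3\le\langle X\rangle_T\le C\,\frac{\log^9T}{T}\,\bar{\mathcal E}(T)+CT^{-3}.\tag{5.1}
$$

By induction, $\bar{\mathcal E}(T)\lessapprox T^{-\beta_n}$, where $\beta_0=0$ and $\beta_{n+1}=(1+\beta_n)/3$. Since $\beta_n\uparrow1/2$, the first claim follows. The second follows from (5.1) and the bound on $\langle D\rangle_T$. ∎

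We record some consequences. Jensen's inequality and dyadic summation give

$$
\int_1^Tt^b(X+D)^a\,dt\lessapprox T^{1+b-3a/2}\qquad\text{if }0<a\le1,\ \ 1+b-\tfrac32a\ge0 .\tag{5.2}
$$

The Gagliardo–Nirenberg inequality $\|u\|_{L_\infty(Z)}\le C\|u\|_{L_1(Z)}^{1/3}\|u\|_{H^1(Z)}^{2/3}$ and (3.1) give

$$
\|h(T)\|_{L_\infty(Z)}\lessapprox T^{-1/3}.\tag{5.3}
$$

Let $d_0=(\pi-\tau)/8$. For $0<d\le d_0$ put $N_d=\{x\in Z:\rho(x)\le6d\}$, so that $|s|\ge c$ on $N_d$. The definition of $X$, Hölder's inequality and the $H^1$-bound imply

$$
\|v\|_{H^1}^2\le CX^{4/9},\qquad \int_{N_d}h^a|h_x|^b\le Cd^{1-\vartheta}X^\vartheta\quad\text{if }a,b\ge0,\ \ \vartheta:=\tfrac a3+\tfrac{2b}9\le1 .\tag{5.4}
$$

Here and below, constants do not depend on $d$.

## 6. Localised estimates for the draining film

Let $\zeta$ be a smooth cut-off function which vanishes on $I\cup\{\rho\le2d\}$ and equals $1$ on $Z\cap\{\rho\ge3d\}$. We take it monotone in each transition region, with $|\zeta^{(k)}|\le C_kd^{-k}$. Set

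$$
\psi=\zeta^4,\qquad \chi=-\psi'/s,\qquad Y_d=\int\psi\Bigl(h_{xx}^2+\frac{h_x^4}{h^2}\Bigr).
$$

The function $\chi$ is supported in the transition regions. It satisfies $0\le\chi\le C\zeta^3/d$ and $|\chi^{(k)}|\le C_kd^{-k-1}$.

**Proposition 6.1.** *Let $T\ge2$ and $0<d\le d_0$.*

*(i) If $d\ge T^{-3/20}$, then $\int_2^TY_d\,dt\lessapprox T^{1/2}d^{-1/3}$.*

*(ii) If $d\ge T^{-1/9}$, then*
$$
\int_2^TY_d\,dt\lessapprox T^{7/18}d^{-2},\qquad \int\psi\,|h(T)-U(T)|\lessapprox T^{-5/9}d^{-1}.
$$

*Proof.* (i) We use (3.2) with $\phi=\psi f^2$. By (2.3),

$$3\phi's+2\phi s'=\psi-3\chi s^2f^2 .$$

The identity $\int\psi h_x^4/h^2=\int(\psi h_x^3)_x/h$ and Young's inequality show that

$$Y_d\le C\int\psi h_{xx}^2+Cd^{-2}\int_{N_d}h_x^2 .$$

Both $\phi'$ and $\phi''$ contain the factor $\zeta^2$. Applying Young's inequality in (3.2), we therefore obtain

$$
\frac d{dt}\int\frac{\psi f^2}h+cY_d\le\int(3\chi s^2f^2-\psi)h+Ce_d,\tag{6.1}
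$$

where

$$e_d=\|h\|_{H^1(Z)}^2+d^{-2}\int_{N_d}h_x^2+d^{-4}\int_{N_d}h^2 .$$

By (5.4) and (5.2),

$$
\int_1^Te_d\,dt\lessapprox T^{1/3}d^{-13/9}+d^{-11/3},\qquad \int_1^T\!\!\int\chi h\,dx\,dt\lessapprox T^{1/2}d^{-1/3}.\tag{6.2}
$$

For $d\ge T^{-3/20}$ the last bound dominates. Integrating (6.1) proves (i).

(ii) We consider the sum of a relative entropy and a localised energy,

$$
\mathcal H=t\int\psi\,\frac{(h-U)^2}h+\frac t2\int\chi h_x^2=\int\psi\Bigl(\frac{f^2}h-2t^{1/2}f+th\Bigr)+\frac t2\int\chi h_x^2 .
$$

We have $\frac d{dt}\int\psi h=-\int\chi sj$ and, by (2.3), $\int\psi f=2\int\chi s^2f^3$. Combining these identities with (6.1) and (2.1) gives

$$
\mathcal H'+cY_d\le Ce_d-t\int\chi\bigl[h^3P^2-s^2(3U^2h-2U^3)\bigr]+J_2,
$$

where

$$J_2=t\int j\,(\chi h_x-2\chi'h_{xx}-\chi''h_x).$$

The bracket can be rewritten as

$$
h^3P^2-s^2(3U^2h-2U^3)=h(hP-Us)^2+2Us^2(h-U)^2+2Ush^2(h_{xxx}+h_x).
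$$

The first two terms are non-negative. Therefore

$$
\mathcal H'+cY_d\le Ce_d+J_1+J_2,\qquad J_1=-2t^{1/2}\int\chi fs\,h^2(h_{xxx}+h_x).\tag{6.3}
$$

*Estimate of $J_1$.* We insert

$$h^2h_{xxx}=\tfrac13(h^3)_{xxx}-3(hh_x^2)_x+h_x^3,\qquad h^2h_x=\tfrac13(h^3)_x,$$

and integrate by parts. For the cubic term we use

$$\zeta^3|h_x|^3\le(\psi h_x^4/h^2)^{3/7}\,(h^{3/2}|h_x|^{9/4})^{4/7}.$$

By (5.4),

$$
|J_1|\le Ct^{1/2}\bigl(d^{-4}X+d^{-2}X^{7/9}+d^{-1}Y_d^{3/7}X^{4/7}\bigr).
$$

The last term is at most $\frac c2Y_d+Ct^{7/8}d^{-7/4}X$. Hence (5.2) gives

$$
\int_1^T\bigl(|J_1|-\tfrac c2Y_d\bigr)_+dt\lessapprox d^{-4}+T^{1/3}d^{-2}+T^{3/8}d^{-7/4}.\tag{6.4}
$$

*Estimate of $J_2$.* Put $\sigma=\|h\|_{L_\infty(Z)}^{1/3}$. By (5.4),

$$
\int_{N_d}h^3h_x^2\le C\sigma^4X,\qquad \int_{N_d}hh_x^4\le C\sigma^2X,\qquad \int_{N_d}h^3h_{xxx}^2\le C(D+X).
$$

Let $\omega$ be a cut-off function supported in $N_d$, equal to $1$ on the support of $\chi$, with $|\omega'|\le C/d$. Integration by parts gives

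$$
\int\omega^2h^3h_{xx}^2=-\int\omega^2h^3h_xh_{xxx}-3\int\omega^2h^2h_x^2h_{xx}-2\int\omega\omega'h^3h_xh_{xx}.
$$

By the Cauchy–Schwarz and Young inequalities, the left-hand side is at most $C(\sigma^2+\sigma^4d^{-2})(D+X)$. Since $\|h^{-3/2}j\|_{L_2}^2=D$, we conclude that

$$
|J_2|\le Ct\,(\sigma d^{-2}+\sigma^2d^{-3})(D+X).
$$

By (5.3) and (5.2),

$$
\int_1^T|J_2|\,dt\lessapprox T^{7/18}d^{-2}+T^{5/18}d^{-3}.\tag{6.5}
$$

*Conclusion.* We integrate (6.3) from a Lebesgue point of $\mathcal H$ in $(1,2)$, at which $\mathcal H\le C/d$. For $d\ge T^{-1/9}$, the first bound in (6.2) and the bounds (6.4) and (6.5) are all dominated by $T^{7/18}d^{-2}$. Thus

$$
T\int\psi\,\frac{(h-U)^2}h(T)+\int_2^TY_d\,dt\lessapprox T^{7/18}d^{-2}.
$$

This holds for almost every $T$, and then for every $T$ because the left-hand side is continuous. The $L_1$-estimate follows from the Cauchy–Schwarz inequality and $m(T)\lessapprox T^{-1/2}$. ∎

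## 7. Regularity estimates in the interior of the drop

The energy controls the uniform distance inside the drop only by $\mathcal E^{1/2}$. The next result improves this bound. Its proof converts an integral bound on the dissipation into a bound at a given time, away from the contact points.

We use the interior Schauder estimate [7] in the following form. Let $V$ be a smooth solution of $V_t+\sum_{k\le4}a_k\partial_x^kV=0$ on a cylinder. Suppose that $a_4\ge c$ and that the coefficients are bounded in the parabolic Hölder norm of non-integer order $l>0$. Then the Hölder norm of order $l+4$ of $V$, on a smaller cylinder with the same final time, is at most $C\sup|V|$.

**Proposition 7.1.** *There are $\varepsilon_1,r_0,C>0$, depending only on $M$, with the following property. Let $0<r\le r_0$, $0<B\le r^3$ and $T>2r^{-2}$. Suppose that $\int_{T-2r^{-2}}^TD\,dt\le B$ and that, on $[T-2r^{-2},T]$,*

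$$
\|v\|_{L_\infty}\le\varepsilon_1r^2,\qquad \|v\|_{H^1}^2\le B,\qquad \|h\|_{L_\infty(Z)}\le(Br)^{1/2}.
$$

*Then $\|v(T)\|_{L_\infty}\le C(Br)^{1/2}$.*

*Proof.* The last two assumptions give, on the whole time interval,

$$
|v|\le C(Br)^{1/2}\quad\text{on }Z\cup\{\rho\le3r\}.\tag{7.1}
$$

(i) *Rescaling.* Let $x_0\in I$ with $\rho_0=\rho(x_0)\ge r$, and let $t_0\in[T-r^{-2},T]$. Consider the cylinder

$$\mathcal C=\{|x-x_0|\le\rho_0/2,\ \ t_0-\rho_0^{-2}\le t\le t_0\}.$$

We introduce the variables $y=(x-x_0)/\rho_0$ and $\tilde t=\rho_0^2(t-t_0)$, and set $(\tilde h,\tilde v,\tilde j)=(\rho_0^{-2}h,\rho_0^{-2}v,\rho_0^{-5}j)$. Since $P=v_{xxx}+v_x$ on $I$,

$$
\tilde v_{\tilde t}+\tilde j_y=0,\qquad \tilde j=\tilde h^3(\tilde v_{yyy}+\rho_0^2\tilde v_y).
$$

For small $\varepsilon_1$ we have $c\le\tilde h\le C$. Since $B\le\rho_0^3$, the function $\tilde h$ is bounded in $L_\infty(H^1)$ and $\tilde j$ is bounded in $L_2$. As in [2, Section 2], $\tilde h$ is then uniformly Hölder continuous, with exponent $1/2$ in space and $1/8$ in time.

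The potential defined by $V_y=\tilde v$ and $V_{\tilde t}=-\tilde j$ is bounded after subtracting a constant. It solves

$$V_{\tilde t}+\tilde h^3(V_{yyyy}+\rho_0^2V_{yy})=0 .$$

Repeated use of the Schauder estimate bounds the derivatives of $\tilde h$ on a smaller cylinder. Applying the estimate once more, now to the linear equation for $\tilde v$, gives

$$
|\partial_x^kj(t_0,x_0)|\le C\rho_0^{3-k}\sup_{\mathcal C}|v|,\qquad 0\le k\le4 .\tag{7.2}
$$

(ii) *The interior dissipation.* Let $\omega$ be a cut-off function supported in $I\cap\{\rho\ge r\}$ and equal to $1$ on $I_r=I\cap\{\rho\ge2r\}$, with $|\omega^{(k)}|\le Cr^{-k}$. Put $D_\omega=\int\omega^2h^3P^2$. On $[T-r^{-2},T]$ we have

$$
D_\omega'=-2\int\omega^2j\,(j_{xxxx}+j_{xx})-3\int\omega^2\,\frac{j_x}h\,h^3P^2 .
$$

By (7.2), $|j_x|/h\le Cr^2$ on the support of $\omega$. By (7.1) and (7.2), moving one factor $\omega$ inside the derivatives in the first integral produces an error of at most $CBr^4$. The remaining integral is $\int\bigl((\omega j)_{xx}^2-(\omega j)_x^2\bigr)$, which is non-negative by Wirtinger's inequality. Hence

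$$D_\omega'\le Cr^2D+CBr^4 .$$

At some time in $[T-r^{-2},T]$ we have $D_\omega\le r^2B$. Integrating from that time gives $D_\omega(T)\le Cr^2B$.

(iii) *The low modes.* At time $T$, the Cauchy–Schwarz inequality gives $|\mu-\mu(0)|\le CrB^{1/2}\rho^{-5/2}$ on $I_r$. The function $z$ defined by (4.12) therefore satisfies

$$|z|\le CrB^{1/2}\rho^{-1/2}\le C(Br)^{1/2}\quad\text{on }I_r .$$

On $I_r$ we have $v=z+p$ with $p\in\mathcal V$. By (7.1) and $\int v=0$, the values of $p$ on $\partial I_r$ and its integral over $I_r$ are $O((Br)^{1/2})$. For small $r_0$, the map (4.13) remains uniformly invertible when $I$ is replaced by $I_r$. Thus $|p|\le C(Br)^{1/2}$, and the claim follows. ∎

## 8. Long-time asymptotics – Proof of the drainage law

*Proof of Theorem 2.4.* It suffices to consider large times. Note that $\frac12+\frac1{54}=\frac{14}{27}$.

(i) Take $d=T^{-1/27}$ and write

$$
\mathcal E=\int g\psi h+\int g(1-\psi)h+Q .\tag{8.1}
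$$

By Proposition 6.1 (ii), for $t\in[T/2,T]$,

$$
\int\psi\,|h-U|\lessapprox T^{-14/27},\qquad \Bigl|\int g\psi h-\gamma t^{-1/2}\Bigr|\lessapprox T^{-14/27}.\tag{8.2}
$$

The last two terms in (8.1) are non-negative. This gives the required lower bound for $\mathcal E(T)$.

By (5.4), these two terms are at most $C(d^{2/3}X^{1/3}+X^{4/9})$. We average (8.1) over $[(1-\theta)T,T]$ with $\theta=T^{-1/54}$. By Proposition 5.1, the mean of $X$ over this interval is $\lessapprox\theta^{-1}T^{-3/2}$. Since $\bar{\mathcal E}$ is non-increasing,

$$
\bar{\mathcal E}(T)-\gamma T^{-1/2}\lessapprox T^{-14/27}+\theta T^{-1/2}+d^{2/3}\theta^{-1/3}T^{-1/2}+\theta^{-4/9}T^{-2/3}\lessapprox T^{-14/27}.
$$

Since $\mathcal E\le\bar{\mathcal E}$, we have proved that

$$
|\mathcal E(T)-\gamma T^{-1/2}|+|\bar{\mathcal E}(T)-\gamma T^{-1/2}|\lessapprox T^{-14/27}.\tag{8.3}
$$

We now return to (8.1) at time $T$. By (8.2) and (8.3), its last two terms are $\lessapprox T^{-14/27}$. Together with (8.2) and (3.1), this gives

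$$
\|h(T)-U(T)\|_{L_1(Z)}+\|v(T)\|_{H^1}^2\lessapprox T^{-14/27}.\tag{8.4}
$$

This proves part (i) and the $H^1$-estimate in part (ii).

(ii) The Gagliardo–Nirenberg inequality for $h-U$ and (8.4) give $\|h(T)\|_{L_\infty(Z)}\lessapprox T^{-28/81}$. Fix $\beta\in(\frac12,\frac{14}{27})$ and put $B=T^{-\beta}$. For large $T$ we then have

$$\|v\|_{H^1}^2\le B,\qquad \|h\|_{L_\infty(Z)}\le B^{2/3}\qquad\text{on }[T/2,T].$$

By (8.3) and Lemma 3.2 (i), we also have $\int_{T-\sqrt T}^TD\,dt\le B$.

Suppose that $\|v(t)\|_{L_\infty}=O(t^{-\nu})$ for some $0<\nu<2\beta/3$. Put $r=LT^{-\nu/2}$ with a large fixed constant $L$. For large $T$ we have $B\le r^3$ and $2r^{-2}\le\sqrt T$, and all assumptions of Proposition 7.1 are satisfied. Hence

$$\|v(T)\|_{L_\infty}=O(T^{-\beta/2-\nu/4}).$$

We may start from $\nu_0=\beta/2$. The exponents $\nu_{n+1}=\beta/2+\nu_n/4$ increase to $2\beta/3$. Since $\beta$ may be taken arbitrarily close to $14/27$, we obtain $\|v(T)\|_{L_\infty}\lessapprox T^{-28/81}$. This proves part (ii).

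(iii) Since $v$ has mean zero, it suffices to estimate $v_x$. We divide the circle into four regions.

*The drop.* By the definition of $X$, we have $\langle\|v_x\|_{L_2(I)}^2\rangle_T\le\langle X^{3/5}\rangle_T\lessapprox T^{-9/10}$.

*The film next to the contact points.* For $d=T^{-3/20}$, estimate (5.4) gives

$$\Bigl\langle\int_{N_d}h_x^2\Bigr\rangle_T\lessapprox d^{5/9}T^{-2/3}=T^{-3/4}.$$

*The intermediate region.* Let $d=2^{-k}d_0\ge T^{-3/20}$ and $S_d=Z\cap\{3d\le\rho\le6d\}$. Interpolation on $S_d$ gives

$$
\int_{S_d}h_x^2\le C\Bigl(Y_d\int_{N_d}h^2\Bigr)^{1/2}+Cd^{-2}\int_{N_d}h^2 .
$$

By Proposition 6.1 (i) and (5.4),

$$\langle Y_d\rangle_T\lessapprox T^{-1/2}d^{-1/3},\qquad \Bigl\langle\int_{N_d}h^2\Bigr\rangle_T\lessapprox T^{-1}d^{1/3}.$$

Therefore $\langle\int_{S_d}h_x^2\rangle_T\lessapprox T^{-3/4}+T^{-1}d^{-5/3}\lessapprox T^{-3/4}$. There are $O(\log T)$ such sets.

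*The top.* Let $Z_0=Z\cap\{\rho\ge3d_0\}$ and $u=h-U$. Proposition 6.1 (ii) with $d=d_0$ gives

$$
\sup_{[T,2T]}\|u\|_{L_1(Z_0)}\lessapprox T^{-5/9},\qquad \langle\|u\|_{H^2(Z_0)}^2\rangle_T\lessapprox T^{-11/18}.\tag{8.5}
$$

On $Z_0$ we have the Gagliardo–Nirenberg inequality $\|u_x\|_{L_2}^2\le C\|u\|_{L_1}^{4/5}\|u\|_{H^2}^{6/5}$. It yields $\langle\int_{Z_0}h_x^2\rangle_T\lessapprox T^{-73/90}$, which is smaller than $T^{-3/4}$.

Adding the four contributions proves part (iii).

(iv) On $Z_0$ we use $\|u\|_{L_2}^2\le C\|u\|_{L_1}^{8/5}\|u\|_{H^2}^{2/5}$. With (8.5), this gives

$$\langle\|u\|_{L_2(Z_0)}^2\rangle_T\lessapprox T^{-91/90}.$$

On $Z\setminus Z_0$ we use $\|u\|_{L_2}^2\le\|u\|_{L_1}^{1/2}\|u\|_{L_3}^{3/2}$. With (8.4) and (5.4), this gives

$$\langle\|u\|_{L_2(Z\setminus Z_0)}^2\rangle_T\lessapprox T^{-7/27-3/4}=T^{-109/108}.$$

On $I$, the definition of $X$ shows that

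$$|v-t^{-1/2}\Phi|\le X^{2/5}+C\|u\|_{L_1(Z)},$$

and the mean square of the right-hand side is $\lessapprox T^{-28/27}$. Adding the three bounds and multiplying by $2T$ gives the first estimate in part (iv).

Finally, $h_*$ and $\Pi$ vanish at $\pm\tau$, so $h(t,\pm\tau)\le X^{2/5}$. The second estimate now follows from Proposition 5.1. ∎

## References

[1] F. Bernis, *Integral inequalities with applications to nonlinear degenerate parabolic equations*, in: Nonlinear Problems in Applied Mathematics, SIAM, 1996, 57–65.

[2] F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990), 179–206.

[3] A. Burchard, M. Chugunova and B. K. Stephens, *Convergence to equilibrium for a thin-film equation on a cylindrical surface*, Comm. Partial Differential Equations 37 (2012), 585–609; arXiv:1011.2108.

[4] M. Chugunova, M. C. Pugh and R. M. Taranets, *Nonnegative solutions for a long-wave unstable thin film equation with convection*, SIAM J. Math. Anal. 42 (2010), 1826–1853.

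[5] C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979), 167–179.

[6] R. J. DiPerna,*Uniqueness of solutions to hyperbolic conservation laws*, Indiana Univ. Math. J. 28 (1979), 137–188.

[7] S. D. Eidelman, *Parabolic Systems*, North-Holland, 1969.

[8] L. Giacomelli and F. Otto, *Droplet spreading: intermediate scaling law by PDE methods*, Comm. Pure Appl. Math. 55 (2002), 217–254.

[9] C. Lienstromberg and J. J. L. Velázquez, *Long-time asymptotics and regularity estimates for weak solutions to a doubly degenerate thin-film equation in the Taylor–Couette setting*, arXiv:2203.00075.

[10] R. A. McKinlay, A. W. Wray and S. K. Wilson, *Late-time draining of a thin liquid film on the outer surface of a circular cylinder*, Phys. Rev. Fluids 8 (2023), 084001.

[11] T. Pernas-Castaño and J. J. L. Velázquez, *Analysis of a thin film approximation for two-fluid Taylor–Couette flows*, J. Differential Equations 269 (2020), 377–419.

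[12] V. V. Pukhnachev, *Motion of a liquid film on the surface of a rotating cylinder in a gravitational field*, J. Appl. Mech. Tech. Phys. 18 (1977), 344–351.

[13] S. D. R. Wilson and A. F. Jones, *The entry of a falling film into a pool and the air-entrainment problem*, J. Fluid Mech. 128 (1983), 219–230.
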